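\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
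\newcommand{\gf}{\mathfrak{g}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\setlist{nosep}

\title{Generalized Hurwitz class numbers in every level and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beckwith and Mono related the generating functions of the Hurwitz class numbers of levels $1$ and $N$ by means of a sesquiharmonic Maass form of weight $\frac12$. In their work $N$ is odd and square-free, the character is trivial, and the cusp is $i\infty$. We remove all of these restrictions. For every level $4N$ and every character, we give a basis of the holomorphic and mock modular Eisenstein series of weight $\frac32$ whose coefficients are sieved or twisted generalized Hurwitz class numbers. A congruence condition decides which basis elements are modular. We also compute sesquiharmonic preimages of all these series under $\xi_{\frac12}$. Up to holomorphic forms, they exhaust the sesquiharmonic Maass forms of weight $\frac12$ and moderate growth.
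\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Hurwitz class numbers - holomorphic setting}

The Hurwitz class numbers $H(n)$ are the weight $\frac32$ members of Cohen's family \cite{Co} of Eisenstein coefficients. Their generating function is not modular, but simple modifications of it are. The oldest instance is Gauss' formula
\[
\theta^3(\tau)=12\sum_{n\ge0}\big(H(4n)-2H(n)\big)q^n,\qquad \theta(\tau)\coloneqq\sum_{m\in\Z}q^{m^2},\qquad q\coloneqq e^{2\pi i\tau}.
\]
Pei and Wang \cite{PW} attached \emph{generalized Hurwitz class numbers} $H_{\ell,N}(n)$ to the divisors $\ell$ of an odd square-free $N$, see \eqref{eq:PW}. The generating functions with $\ell>1$ form a basis of the Eisenstein part of Kohnen's plus space of weight $\frac32$ and level $4N$. The remaining divisor $\ell=1$ was explained by Beckwith and Mono \cite[Theorem 1.1]{BM1}. For odd square-free $N>1$ they proved that
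\begin{equation}\label{eq:BM}
\sum_{n\ge0}H(n)q^n-\Big(\prod_{p\mid N}\frac{p+1}{p}\Big)\sum_{n\ge1}H_{1,N}(n)q^n
\end{equation}
is modular on $\Gamma_0(4N)$. Further bases and relations for odd square-free $N$ are due to Luo and Zhou \cite{LZ}, to Le \cite{Le}, and to Bringmann, Guo, Kane, Mertens and Yang \cite{BGKMY}.

Less is known for other levels. Pei \cite{Pei} proved that in any level the orthogonal complement $E_{\frac32}$ of the cusp forms is generated by Eisenstein series. Luo, Wang and Zhou \cite{LWZ} expressed the genus theta series of certain families of ternary forms, with arbitrary prime powers in the level, through modified Hurwitz class numbers. Our aim is a class number basis of the whole space, in every level, which separates the modular from the mock modular series.

From now on $N\in\N$ is arbitrary, $M\coloneqq4N$, and $\chi$ is any even Dirichlet character modulo $M$. Put $R\coloneqq\rad(M)$, $e_p\coloneqq\nu_p(M)$ and $\chi_t\coloneqq\left(\frac t\cdot\right)$. We write $\psi^{(p)}$ for the $p$-component of a character $\psi$. A \emph{square class} is a set $x(\Z_p^\times)^2$ with $x\in\Q_p^\times$. Given a square-free divisor $t$ of $N$, the \emph{sieves} at a prime $p\mid M$ are the following periodic functions of $n\in\Z$.
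\begin{enumerate}[label={\rm(\Alph*)}]
\item Let $p\mid\cond(\chi\chi_t)$. If $(\chi\chi_t)^{(p)}$ is odd, there are no sieves. Otherwise fix a character $\rho$ of $\Z_p^\times$ with $\rho^2=(\ol\chi\chi_t)^{(p)}$, of conductor $p^a$ say. The sieves are $\ol\rho(n/p^{\nu_p(n)})\mathbf 1_B(n)$, where $B\subset\Z_p$ is a square class of valuation at most $e_p-2a$.
\item Let $2<p\nmid\cond(\chi\chi_t)$. The sieves are the indicator functions of $p^{e_p-1}\Z_p$ and of the square classes in $\Z_p$ of valuation at most $e_p-2$.
\item Let $2=p\nmid\cond(\chi\chi_t)$. Put $y\coloneqq-tn/4^h$ with $h\coloneqq\lfloor(\nu_2(tM)-3)/2\rfloor$. The sieves are the non-zero functions $n\mapsto\mathbf 1_B(y)$, where $B$ is a square class of valuation at most $-2$ or one of the sets
\begin{align*}
&\pm\tfrac12+2\Z_2,\ \ 1+8\Z_2,\ \ 5+8\Z_2,\ \ 3+4\Z_2,\ \ 2+4\Z_2,\ \ 4\Z_2&&\text{if }2\mid\nu_2(tM),\\
&\tfrac12+\Z_2,\ \ \{0,1\}+4\Z_2,\ \ \{2,3\}+4\Z_2&&\text{if }2\nmid\nu_2(tM).
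\end{align*}
\end{enumerate}
A \emph{triple} $(t,\ell,\varphi)$ consists of a square-free $t\mid N$, a divisor $\ell$ of $R$ coprime to $\cond(\chi\chi_t)$, and a product $\varphi$ of one sieve at each prime $p\mid\frac R\ell$. We call it \emph{exceptional} if $\ell=1$ and $\varphi(-tm^2)\ne0$ for some $m\in\Z$. Define
\begin{equation}\label{eq:sieved}
\Hs_{t,\ell,\varphi}(\tau)\coloneqq\sum_{n\ge0}\varphi(n)H_{\ell,R}(4tn)q^n.
\end{equation}

In general, twists of class numbers by non-real characters are needed as well. Subsection \ref{sec:series} defines an explicit finite set $\Ac$, which replaces the set of singular cusps. Each $\af\in\Ac$ determines an even character $\eta$ modulo $M$, a number $\delta_\af\in\{0,1\}$, and a function $w_\af(n)$, which for $n\neq0$ is a product over $p\mid M$ of finite sums of Gauss sums. With the twisted class numbers $H^\eta(n)$ from \eqref{eq:Heta}, put
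\begin{equation}\label{eq:twisted}
\Hs_\af(\tau)\coloneqq-\frac{\delta_\af}{24}+\sum_{n\ge1}w_\af(n)H^\eta(n)q^n.
\end{equation}

\begin{thm}\label{thm:hol}
Let $N\in\N$ and let $\chi$ be an even character modulo $M=4N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The series $\Hs_{t,\ell,\varphi}$ is a modular form of weight $\frac32$ and character $\chi$ on $\Gamma_0(M)$ if and only if the triple $(t,\ell,\varphi)$ is not exceptional.
\item These modular forms, together with the series $\Hs_\af$ for which $\eta$ is not real, form a basis of $E_{\frac32}(M,\chi)$.
\end{enumerate}
\end{thm}

\begin{rmks}
\
\begin{enumerate}
\item If $N$ is odd and square-free and $\chi$ is trivial, the triples are $(1,\ell,1)$ with $\ell\mid2N$, and only $\ell=1$ is exceptional. This is the dichotomy found in \cite{PW,BM1}. Proposition \ref{prop:plus} describes the plus space for all $N$.
\item The sieves play the part of the local factors in Waldspurger's description \cite{Wa} of cusp forms of half integral weight.
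\end{enumerate}
\end{rmks}

\subsection{Hurwitz class numbers - non-holomorphic setting}

Write $\tau=u+iv$. Zagier \cite{Z75} showed that $\Hc\coloneqq\sum_{n\ge0}H(n)q^n+\Hc^-$ has weight $\frac32$ on $\Gamma_0(4)$, where
\[
\Hc^-(\tau)\coloneqq\frac1{8\pi\sqrt v}+\frac1{4\sqrt\pi}\sum_{m\ge1}m\,\Gamma\left(-\tfrac12,4\pi m^2v\right)q^{-m^2}.
\]
The corresponding completion for $H_{1,N}$ is \cite[Theorem 1.2]{BM1}. Let $\Ec(M,\chi)$ be the space of harmonic Maass forms of weight $\frac32$, level $M$, character $\chi$ and moderate growth which are orthogonal to the cusp forms. Let $\xi_k\coloneqq2iv^k\ol{\partial/\partial\ol\tau}$ be the operator of Bruinier and Funke \cite{BF}, and put $\rf\coloneqq\prod_{p\mid M}\frac p{p+1}$.

\begin{thm}\label{thm:nonhol}
Let $N$ and $\chi$ be as in Theorem \ref{thm:hol}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $(t,1,\varphi)$ is exceptional, then
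\[
\Hs_{t,1,\varphi}(\tau)+\rf\bigg(\frac{\varphi(0)\sqrt t}{4\pi\sqrt v}+\frac t{2\sqrt\pi}\sum_{m\ge1}\varphi(-tm^2)\,m\,\Gamma\left(-\tfrac12,4\pi tm^2v\right)q^{-tm^2}\bigg)
\]
belongs to $\Ec(M,\chi)$, and $\xi_{\frac32}$ maps it to $-\frac{\rf\sqrt t}{8\pi}\sum_{m\in\Z}\ol{\varphi(-tm^2)}q^{tm^2}$.
\item These functions extend the basis of Theorem \ref{thm:hol} to a basis of $\Ec(M,\chi)$. Hence every harmonic Maass form of weight $\frac32$, level $M$, character $\chi$ and moderate growth differs from a unique linear combination of them by a holomorphic modular form.
\end{enumerate}
\end{thm}

Duke, Imamo\={g}lu and T\'oth \cite{DIT} obtained a preimage of $\Hc$ under $\xi_{\frac12}$ from a weight $\frac12$ Eisenstein series at $s=\frac34$, and Matsusaka \cite{Mat} determined the polyharmonic forms in that level. Beckwith and Mono \cite[Theorem 1.3]{BM1} carried the construction over to odd square-free $N$. The sequels \cite{BM2,Mo} concern theta lifts and higher weights. Harmonic preimages of holomorphic Eisenstein series in general level were studied by Bhand, Shankhadhar and Singh \cite{BSS}.

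We follow the route of \cite{DIT,BM1}. In \eqref{eq:F} we attach to each $\af\in\Ac$ an Eisenstein series $\Fc_\af(\tau,s)$ of weight $\frac12$ and character $\ol\chi$. Its Kloosterman zeta function $\Ks_\af(n;s)$ is evaluated in Proposition \ref{prop:euler}. Let $\Gc_\af(\tau)$ and $\ol{\cf_\af(n)}$ be the constant terms in the Laurent expansions of $\Fc_\af(\tau,s)$ and $\Ks_\af(-n;s)$ about $s=\frac34$. If $\eta$ is real, then $\eta=\chi_t$ for a unique square-free $t\mid N$. If $\eta$ is not real, \emph{every term carrying the factor $\rf$ in the next theorem is to be replaced by $0$}.

\begin{thm}\label{thm:general}
Let $N$ and $\chi$ be as in Theorem \ref{thm:hol}, and let $\af\in\Ac$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The function $\Gc_\af$ is a sesquiharmonic Maass form of weight $\frac12$, level $M$, character $\ol\chi$ and moderate growth.
\item With Euler's constant $\gamma_0$ and the function $\alpha$ from \eqref{eq:alpha}, we have
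\begin{multline*}
\Gc_\af(\tau)=\delta_\af v^{\frac12}+\pi\sum_{n\ge0}\cf_\af(n)q^n+\sqrt\pi\sum_{n<0}\cf_\af(n)\Gamma\left(\tfrac12,4\pi|n|v\right)q^n\\
+\frac{3\rf}\pi\bigg(\sum_{m\ge1}\ol{w_\af(-tm^2)}\big(\gamma_0+\log(\pi tm^2)+\alpha(4tm^2v)\big)q^{tm^2}-\frac{\ol{w_\af(0)}}2\log(16v)\bigg).
\end{multline*}
\item The function $\Hc_\af\coloneqq-\frac1{12}\xi_{\frac12}\Gc_\af$ equals
\[
\Hs_\af(\tau)+\rf\bigg(\frac{w_\af(0)}{8\pi\sqrt v}+\frac{\sqrt t}{4\sqrt\pi}\sum_{m\ge1}w_\af(-tm^2)\,m\,\Gamma\left(-\tfrac12,4\pi tm^2v\right)q^{-tm^2}\bigg),
\]
and $\Delta_{\frac12}\Gc_\af=12\,\xi_{\frac32}\Hc_\af=-\frac{3\rf}{4\pi}\sum_{m\in\Z}\ol{w_\af(-tm^2)}q^{tm^2}$.
\item The $\Hc_\af$ with $\af\in\Ac$ form a basis of $\Ec(M,\chi)$. The $\Gc_\af$ form a basis of the space of all forms as in {\rm(i)} modulo the holomorphic ones.
\end{enumerate}
\end{thm}

The particular series of \cite{BM1} has an analog $\Fc^+$ in the plus space for every $N$, see \eqref{eq:Fplus}. Let $\Gc^+$ be its constant term at $s=\frac34$. With $\lambda_D$ as in Subsection \ref{sec:ZPW}, define
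\[
h_N(n)\coloneqq H_{1,\rad(N)}(n)\prod_{p\mid N}\sum_{j\ge\nu_p(N)}\frac{\lambda_{-n}(p^j)}{p^j}\qquad(0<n\equiv0,3\bmod4).
\]
Put $h_N(0)\coloneqq-\frac1{12}$ and $h_N(n)\coloneqq0$ for $n\equiv1,2\pmod 4$.

\begin{cor}\label{cor:plus}
Let $N\in\N$, let $N_1^2$ be the largest square dividing $N$, and put $\iota\coloneqq N\prod_{p\mid N}(1+\frac1p)$. Then
\[
-\frac14\xi_{\frac12}\Gc^+(\tau)=\sum_{n\ge0}h_N(n)q^n+\frac{N_1^2}\iota\Hc^-(N_1^2\tau),\qquad\Delta_{\frac12}\Gc^+(\tau)=-\frac{N_1}{4\pi\iota}\theta(N_1^2\tau).
\]
In particular, $\sum_{n\ge0}h_N(n)q^n-\frac{N_1^2}\iota\sum_{n\ge0}H(n)q^{N_1^2n}$ is a modular form of weight $\frac32$ on $\Gamma_0(4N)$.
\end{cor}

For square-free $N$, equations \eqref{eq:beta} and \eqref{eq:PWlambda} give $h_N=\frac1N\sum_{\ell\mid N}\ell\prod_{p\mid\ell}(1-p)^{-1}H_{\ell,N}$. Thus the corollary contains \cite[Theorem 1.3 (iii)]{BM1}, from which \eqref{eq:BM} was derived.

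\subsection{Examples}
Let $\chi$ be trivial.
\begin{enumerate}
\item For $M=16$, the series $\sum H_{1,2}(4n)q^n$ is modular when restricted to one of the classes $3\bmod8$, $1\bmod4$, $2\bmod4$. Together with $\sum H_{2,2}(4n)q^n=\frac1{12}\theta^3$, these three forms are a basis of $E_{\frac32}(16)$. The classes $7\bmod8$ and $0\bmod4$ are exceptional.
\item For $M=100$ and $t=1$, the sieves at $5$ are the conditions $\left(\frac n5\right)=1,-1,0$. This gives eight triples, two of them exceptional. For $t=5$ and a quartic character $\rho$ modulo $5$, we get the four modular forms
\[
\sum_{\left(\frac n5\right)=\pm1}\ol\rho(n)H_{\ell,10}(20n)q^n,\qquad\ell\in\{1,2\}.
\]
No non-real $\eta$ occurs, so $\dim E_{\frac32}(100)=10$.
\item For $M=196$ there are six non-exceptional triples. The two cubic characters $\eta$ modulo $7$ contribute eight further forms, so $\dim E_{\frac32}(196)=14$.
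\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects known results. In Section \ref{sec:zeta} we construct the Eisenstein series, factor their zeta functions, and show that the sieves describe the local factors. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorems \ref{thm:hol} and \ref{thm:nonhol} follow in Section \ref{sec:main}. Section \ref{sec:plus} treats the plus space.

\section*{Notation}
\begin{itemize}
\item $\e(z)=e^{2\pi iz}$, $p$ is a prime, and $\sum^*$ runs over reduced residue classes.
\item $\cond(\psi)$ is the conductor of $\psi$, and $\rad(n)=\prod_{p\mid n}p$.
\item $L_M(s,\psi)$ is the Dirichlet $L$-function without the Euler factors at $p\mid M$.
\item $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$.
\item $x=(c,d)$ is a row vector of coprime integers, and $v_x=v/|c\tau+d|^2$.
\item $d_\gamma$ is the lower right entry of the matrix $\gamma$.
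\item $s$ and $\sfr$ are related by $\sfr=2s-\frac12$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic and non-holomorphic modular forms}
For $k\in\{\frac12,\frac32\}$ and $\gamma\in\Gamma_0(4)$, put $(f|_k\gamma)(\tau)\coloneqq(\theta(\tau)/\theta(\gamma\tau))^{2k}f(\gamma\tau)$. A smooth function $f$ has weight $k$, level $M$ and character $\chi$ if $f|_k\gamma=\chi(d_\gamma)f$ for all $\gamma\in\Gamma_0(M)$. Then $\xi_kf$ has weight $2-k$ and character $\ol\chi$. We call $f$ \emph{harmonic} if it is annihilated by $\Delta_k=-\xi_{2-k}\xi_k$, and \emph{sesquiharmonic} if $\Delta_kf$ is holomorphic. It has \emph{moderate growth} if $f$ and each of its partial derivatives is $O(v^A+v^{-A})$ for some $A$. This implies polynomial growth at all cusps.

Let $f$ be harmonic of weight $\frac32$ and moderate growth. Its expansion at any cusp has the shape
\[
\sum_{n\ge0}c^+(n)q^n+c^-(0)v^{-\frac12}+\sum_{n<0}c^-(n)\Gamma\left(-\tfrac12,4\pi|n|v\right)q^n=c^+(0)+O\big(v^{-\frac12}\big),
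\]
with rational $n$ of bounded denominator. We call $c^+(0)$ the \emph{value} of $f$ at that cusp. The next lemma is a form of the pairing of Bruinier and Funke \cite{BF}.

\begin{lemma}\label{lem:stokes}
\
\begin{enumerate}[label={\rm(\roman*)}]
\item If $F$ has weight $\frac12$ and moderate growth, then $\xi_{\frac12}F$ is orthogonal to the cusp forms.
\item If $f$ is as above and has value $0$ at every cusp, then $f$ is a holomorphic cusp form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ have weight $k$ and let $g$ be holomorphic of weight $2-k$ with the conjugate character. By Stokes' theorem, $\langle g,\xi_kF\rangle$ is the limit of the integrals of $Fg\,d\tau$ over closed horocycles shrinking to the cusps. In (i) we take a cusp form $g$, and the limit is $0$. In (ii) we take $F=f$ and the holomorphic modular form $g=\xi_{\frac32}f$. Then $fg=O(v^{-\frac12})$ at each cusp, so $\langle g,g\rangle=0$. Hence $f$ is holomorphic, and it vanishes at the cusps.
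\end{proof}

\subsection{Quadratic Gauss sums}
For $c>0$ and $\gcd(c,d)=1$, put
\[
\gf\Big(\frac dc\Big)\coloneqq\frac1c\sum_{r\bmod c}\e\Big(\frac{dr^2}c\Big)\ \text{ if }c\not\equiv2\bmod4,\qquad\gf\Big(\frac dc\Big)\coloneqq\chi_8\Big(\frac c2\Big)\gf\Big(\frac d{c/2}\Big)\ \text{ if }c\equiv2\bmod4.
\]
In the second case the usual Gauss sum vanishes. The modification gives access to the cusps at which $\theta$ vanishes. By Gauss' evaluation,
\begin{equation}\label{eq:gauss}
\gf\Big(\frac dc\Big)=\frac{\varepsilon_c}{\sqrt c}\Big(\frac dc\Big)\ \ (2\nmid c),\qquad\gf\Big(\frac d{2^j}\Big)=\frac{\chi_8(d)^j(1+i^d)}{2^{j/2}}\ \ (j\ge2),\qquad\gf\Big(\frac1c\Big)=\frac{1+i}{\sqrt c}\ \ (4\mid c).
\end{equation}
We have $\gf(\frac12)=1$, and $\gf(r+r')=\gf(r)\gf(r')$ whenever $r,r'\in\Q/\Z$ have coprime denominators. For odd $d$ we also note that
\begin{equation}\label{eq:mod8}
\chi_{-4}(d)(1+i^d)=i(1+i^{-d}),\qquad\chi_8(d)(1+i^{\pm d})=\sqrt2\,\e(\pm d/8).
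\end{equation}
Define $J_{\pm(0,1)}\coloneqq1$ and, for $c>0$,
\[
J_{\pm x}(\tau)\coloneqq\e\big(\tfrac18\big)\sqrt{c/2}\;\ol{\gf(d/c)}\,(c\tau+d)^{-\frac12}.
\]
If $c\equiv2\pmod4$, put $J_x^*\coloneqq\chi_8(\frac c2)J_x$ and $\theta_x(\tau)\coloneqq\sqrt2\,\theta(2\tau)$. Otherwise put $J_x^*\coloneqq J_x$ and $\theta_x\coloneqq\theta$.

\begin{lemma}\label{lem:J}
We have $\theta_x/J_x^*\to1$ as $v_x\to\infty$. If $c\not\equiv2\pmod4$, then $J_x^*|_{\frac12}\gamma=J_{x\gamma}^*$ for $\gamma\in\Gamma_0(4)$. If $c\equiv2\pmod4$, then $J_x^*|_{\frac12}\gamma=\chi_8(d_\gamma)J_{x\gamma}^*$ for $\gamma\in\Gamma_0(8)$.
\end{lemma}

\begin{proof}
For $0<c\not\equiv2\pmod4$, Poisson summation gives $\theta(-\frac dc+z)\sim\ol{\gf(d/c)}(-2iz)^{-\frac12}$ as $\operatorname{Im}(-1/z)\to\infty$. Applied to $\theta(\tau)$ or $\theta(2\tau)$, this is the first claim. The function $J_x^*|_{\frac12}\gamma$ is a constant multiple of $J_{x\gamma}^*$, as one sees by squaring. The first claim determines the constant, because $\theta$ is invariant under $\Gamma_0(4)$ and $\theta(2\tau)$ has character $\chi_8$ on $\Gamma_0(8)$.
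\end{proof}

\subsection{Fourier expansions of non-holomorphic Eisenstein series}
For $\re(s)>1$, the Lipschitz formula of Maass (see \cite[Proposition 2.4]{BM1} and its proof) reads
\begin{equation}\label{eq:lipschitz}
\e\big(\tfrac18\big)\sum_{m\in\Z}(\tau+m)^{-\frac12}\Big(\frac v{|\tau+m|^2}\Big)^{s-\frac14}=\sum_{n\in\Z}\Wc_n(\tau,s).
\end{equation}
Here, in terms of the $W$-Whittaker function,
\[
\Wc_0\coloneqq\frac{4^{1-s}\pi\Gamma(2s-1)v^{\frac34-s}}{\Gamma(s+\frac14)\Gamma(s-\frac14)},\qquad\Wc_n\coloneqq\frac{\pi^s|n|^{s-1}W_{\frac{\sgn(n)}4,s-\frac12}(4\pi|n|v)}{v^{\frac14}\Gamma\big(s+\frac{\sgn(n)}4\big)}\e(nu)\quad(n\ne0).
\]
Put
\begin{equation}\label{eq:alpha}
\alpha(y)\coloneqq\sqrt y\int_0^\infty r^{-\frac12}\log(1+r)e^{-\pi yr}\,dr.
\end{equation}
By \cite[Lemma 2.2 and Subsection 4.2]{BM1}, we have, as $z=s-\frac34\to0$,
\begin{equation}\label{eq:taylor}
\frac{\Wc_n}{\sqrt2}=\begin{cases}
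\pi\big(1+z(\gamma_0+\log(\pi n)+\alpha(4nv))\big)q^n+O(z^2)&\text{if }n>0,\\
\pi\big(1-z\log(16v)\big)+O(z^2)&\text{if }n=0,\\
\sqrt\pi\,\Gamma(\frac12,4\pi|n|v)q^n+O(z)&\text{if }n<0.
\end{cases}
\end{equation}
The same lemma and a direct differentiation give, for $n>0$,
\begin{equation}\label{eq:xi}
\xi_{\frac12}\big(\alpha(4nv)q^n\big)=-\sqrt{\pi n}\,\Gamma\left(-\tfrac12,4\pi nv\right)q^{-n},\qquad\xi_{\frac12}\big(\Gamma\left(\tfrac12,4\pi nv\right)q^{-n}\big)=-\sqrt{4\pi n}\,q^n.
\end{equation}

\subsection{Work of Zagier and of Pei and Wang}\label{sec:ZPW}
For $D\equiv0,1\pmod4$, let $\lambda_D$ be the Dirichlet convolution of $\mu$ with the multiplicative function $c\mapsto\#\{r\bmod2c:r^2\equiv D\bmod4c\}$. If $D\ne0$, write $D=\Delta f^2$ with a fundamental discriminant $\Delta$, possibly $1$. For any Dirichlet character $\eta$ modulo $M$, we have
\begin{equation}\label{eq:zagier}
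\Lambda_\eta(D;\sfr)\coloneqq\sum_{c\ge1}\frac{\eta(c)\lambda_D(c)}{c^\sfr}=\begin{dcases}
\frac{L_M(\sfr,\eta\chi_\Delta)}{L_M(2\sfr,\eta^2)}\sum_{ab\mid f}\frac{\mu(a)\chi_\Delta(a)\eta(ab^2)}{a^\sfr b^{2\sfr-1}}&\text{if }D\ne0,\\
\frac{L_M(2\sfr-1,\eta^2)}{L_M(2\sfr,\eta^2)}&\text{if }D=0.
\end{dcases}
\end{equation}
Without a character this is due to Zagier \cite[Proposition 3]{Z77}. The version for a character of any modulus follows by replacing $c^{-\sfr}$ by $\eta(c)c^{-\sfr}$. Evaluating an Euler factor of the untwisted identity at $\sfr=1$ gives
\begin{equation}\label{eq:beta}
\sum_{j\ge0}\frac{\lambda_D(p^j)}{p^j}=\Big(1+\frac1p\Big)\big(1-\beta_p(D)\big),\qquad\beta_p(D)\coloneqq\frac{1-\chi_\Delta(p)}{p^{\nu_p(f)}(p-\chi_\Delta(p))},\qquad\beta_p(0)\coloneqq0.
\end{equation}
In particular, $\beta_p$ vanishes on squares. For even $\eta$ and $n\ge1$, the \emph{twisted class numbers} are
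\begin{equation}\label{eq:Heta}
H^\eta(n)\coloneqq\frac{\pi\sqrt n}6\Lambda_\eta(-4n;1).
\end{equation}

Let $S$ be square-free, not necessarily odd, and let $\ell\mid S$. For $-n=\Delta f^2<0$, put
\begin{equation}\label{eq:PW}
H_{\ell,S}(n)\coloneqq L_\ell(0,\chi_\Delta)\prod_{p\mid\frac S\ell}\frac{p^{\nu_p(f)}(1-\chi_\Delta(p)p^{-1})}{1-p^{-2}}\sum_{\substack{ab\mid f\\\gcd(ab,S)=1}}\mu(a)\chi_\Delta(a)b.
\end{equation}
Put also $H_{S,S}(0)\coloneqq-\frac1{12}\prod_{p\mid S}(1-p)$, and $H_{\ell,S}(0)\coloneqq0$ for $\ell\ne S$. For odd $S$ these are the numbers of \cite{PW,BM1}, in the factored form used by Le \cite{Le}, and $H_{1,1}=H$. Let $\mathbf 1_S$ be the principal character modulo $S$. From $L(0,\chi_\Delta)=\pi^{-1}\sqrt{|\Delta|}L(1,\chi_\Delta)$ and \eqref{eq:zagier} we obtain
\begin{equation}\label{eq:PWlambda}
H_{\ell,S}(n)=\frac{\pi\sqrt n}6\Lambda_{\mathbf 1_S}(-n;1)\prod_{p\mid\ell}\Big(p-\frac1p\Big)\beta_p(-n).
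\end{equation}
If $t\mid N$ is square-free and $\eta=\chi_t$ modulo $M$, then $\Lambda_\eta(-4n;\sfr)=\Lambda_{\mathbf 1_R}(-4tn;\sfr)$ by \eqref{eq:zagier}. Therefore
\begin{equation}\label{eq:PWtwisted}
H_{\ell,R}(4tn)=2\sqrt t\,H^{\eta}(n)\prod_{p\mid\ell}\Big(p-\frac1p\Big)\beta_p(-4tn)\qquad(n\ge1).
\end{equation}

\section{The Kloosterman zeta function in arbitrary level}\label{sec:zeta}

\subsection{The Eisenstein series}\label{sec:series}
We index Eisenstein series by characters, as is usual in integral weight (see \cite{Yo}). Let $p\mid M$, let $0\le j\le e_p$, and let $\rho$ be a character of $\Z_p^\times$. The pair $(j,\rho)$ is \emph{admissible} if
\[
\cond(\rho)\mid p^j\qquad\text{and}\qquad\cond\big(\chi^{(p)}\rho\big)\mid p^{e_p-j},
\]
where for $p^j=2$ we replace $\chi^{(2)}$ by $\chi^{(2)}\chi_8$ in this condition. Let $\Ac$ be the set of families $\af=(j_p,\rho_p)_{p\mid M}$ of admissible pairs. Put
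\[
C_\af\coloneqq\prod_{p\mid M}p^{j_p},\qquad\eta\coloneqq\chi\prod_{p\mid M}\rho_p^2,\qquad\delta_\af\coloneqq\begin{cases}1&\text{if }C_\af=M,\\0&\text{otherwise.}\end{cases}
\]
Define $\Phi_\af(x)\coloneqq0$ if $\gcd(c,M)\ne C_\af$, and otherwise
\[
\Phi_\af(x)\coloneqq\prod_{p\mid M}\rho_p(d)\cdot\big(\chi^{(p)}\rho_p\big)\big(c/p^{\nu_p(c)}\big).
\]
A factor with trivial character is read as $1$ here. Since $\chi$ is even, so is $\Phi_\af$. If $c\equiv2\pmod4$, put $\Phi_\af^*(x)\coloneqq\chi_8(\frac c2)\Phi_\af(x)$, $\chi^*\coloneqq\chi\chi_8$ and $M^*\coloneqq\operatorname{lcm}(M,8)$. For all other $c$ the star has no effect.

\begin{lemma}\label{lem:Phi}
Let $C\mid M$. The $\Phi_\af^*$ with $C_\af=C$ form a basis of the space of functions $\Psi$ on $\{x:\gcd(c,M)=C\}$ satisfying
\begin{equation}\label{eq:equivariant}
\Psi(x\gamma)=\ol{\chi^*}(d_\gamma)\Psi(x)\qquad\text{for all }\gamma\in\Gamma_0(M^*).
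\end{equation}
This space is zero if $M^*\ne M$.
\end{lemma}

\begin{proof}
Note that $\gcd(c,M^*)=C$ as well. The map $x\mapsto(c/C,d)$ onto $(\Z/\frac{M^*}C\Z)^\times\times(\Z/C\Z)^\times$ has the $\Gamma_1(M^*)$-orbits as its fibers. Indeed, two vectors in one fiber become congruent modulo $M^*$ after a translation, and are then $\Gamma(M^*)$-equivalent. A matrix $\gamma\in\Gamma_0(M^*)$ acts on the image by multiplication by $(d_\gamma^{-1},d_\gamma)$. So a basis is given by the characters $\rho(d)\cdot(\chi^*\rho)(c/C)$ with $\cond(\rho)\mid C$ and $\cond(\chi^*\rho)\mid\frac{M^*}C$. If $M^*=M$, these conditions are admissibility, and the characters are constant multiples of the $\Phi_\af^*$. If $M^*=2M$, then $8\mid\cond(\chi^*\rho)$ and $8\nmid\frac{M^*}C$. So there is no such character, and no admissible pair with $p^j=2$.
\end{proof}

For $\re(s)>1$, define the absolutely convergent series
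\begin{equation}\label{eq:F}
\Fc_\af(\tau,s)\coloneqq\sum_{x\bmod\pm1}\ol{\Phi_\af(x)}J_x(\tau)v_x^{s-\frac14},\qquad\Ks_\af(n;s)\coloneqq\sum_{c\ge1}\frac1{c^\sfr}\sideset{}{^*}\sum_{d\bmod c}\Phi_\af(c,d)\gf\Big(\frac dc\Big)\e\Big(\frac{nd}c\Big).
\end{equation}
Since $\ol{\Phi_\af}J_x=\ol{\Phi_\af^*}J_x^*$, Lemmas \ref{lem:J} and \ref{lem:Phi} show that $\Fc_\af$ has weight $\frac12$, level $M$ and character $\ol\chi$. Termwise differentiation and \eqref{eq:lipschitz} give
\begin{align}
\Delta_{\frac12}\Fc_\af(\tau,s)&=\big(s-\tfrac14\big)\big(\tfrac34-s\big)\Fc_\af(\tau,s),\label{eq:eigen}\\
\Fc_\af(\tau,s)&=\delta_\af v^{s-\frac14}+\frac1{\sqrt2}\sum_{n\in\Z}\ol{\Ks_\af(-n;\ol s)}\,\Wc_n(\tau,s).\label{eq:Fexp}
\end{align}

\subsection{The Euler product}
Put $\omega(p)\coloneqq\prod_{p'\mid M,\,p'\ne p}\eta^{(p')}(p)$ and
\[
a_{j,\rho}(n)\coloneqq\sideset{}{^*}\sum_{d\bmod p^j}\rho(d)\gf\Big(\frac d{p^j}\Big)\e\Big(\frac{nd}{p^j}\Big),\qquad a_{0,1}(n)=1.
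\]
Let $r_j$ be the number of square roots of $-n$ modulo $p^j$, and $r_{-1}\coloneqq0$. By the definition of $\lambda$, and by opening the Gauss sum and evaluating the Ramanujan sums, we find
\begin{equation}\label{eq:count}
\lambda_{-4n}(p^j)=r_j-r_{j-1},\qquad a_{j,1}(n)=\lambda_{-4n}(p^j)\ \text{ if }p^j\ne2.
\end{equation}
For an admissible pair $(j,\rho)$ at $p$, define
\[
w_{j,\rho}(n;s)\coloneqq\begin{cases}\big(\omega(p)p^{-\sfr}\big)^ja_{j,\rho}(n)&\text{if }j<e_p,\\[3pt]\sum_{k\ge e_p}\big(\omega(p)p^{-\sfr}\big)^ka_{k,\rho}(n)&\text{if }j=e_p.\end{cases}
\]
The series converges for $\re(s)>\frac12$, uniformly in $n$, because $|a_{k,\rho}|\le2p^{k/2}$. The function $\rho(d)\gf(d/p^k)$ has period $p^{e_p+1}$ in $d$. Hence $a_{k,\rho}(n)=0$ for $k>\nu_p(n)+e_p+1$, and the series is finite if $n\ne0$. We put $w_\af(n;s)\coloneqq\prod_{p\mid M}w_{j_p,\rho_p}(n;s)$, and we omit the argument $s$ when $s=\frac34$. At the cusp $i\infty$, the following factorization goes back to Shimura \cite{Sh}.

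\begin{prop}\label{prop:euler}
We have $\Ks_\af(n;s)=w_\af(n;s)\Lambda_\eta(-4n;\sfr)$. This function is holomorphic for $\re(s)>\frac12$, unless $\eta=\chi_t$ and $n=-tm^2$ with $m\in\Z$. In that case its only possible singularity is a simple pole at $s=\frac34$. The residue is $\frac{3\rf}{\pi^2}w_\af(n)$ if $m\ne0$, and $\frac{3\rf}{2\pi^2}w_\af(0)$ if $m=0$.
\end{prop}

\begin{proof}
Write $c=\prod p^{k_p}$ and $\frac dc\equiv\sum_pd_pp^{-k_p}\pmod1$, so that $d\equiv d_pc/p^{k_p}\pmod{p^{k_p}}$. The condition $\gcd(c,M)=C_\af$ says that $k_p=j_p$ if $j_p<e_p$, and $k_p\ge e_p$ if $j_p=e_p$. Under this condition,
\[
\Phi_\af(c,d)=\prod_{p\mid M}\rho_p(d_p)\eta^{(p)}(c/p^{k_p})=\prod_{p\mid M}\rho_p(d_p)\prod_{p\mid c}\omega(p)^{k_p}.
\]
The factors $\gf(d/c)$ and $\e(nd/c)$ split in the same way, so $\Ks_\af$ is an Euler product. The primes $p\mid M$ contribute $w_\af(n;s)$. The others contribute $\Lambda_\eta(-4n;\sfr)$ by \eqref{eq:count}.

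By \eqref{eq:zagier}, a pole for $n\ne0$ requires $\eta\chi_\Delta$ to be principal, which means $\eta=\chi_t$ and $n=-tm^2$. The finite sum in \eqref{eq:zagier} then equals $1$ at $\sfr=1$, by M\"obius inversion. So the residue of $\Lambda_\eta$ in the variable $s$ is
\[
\frac1{2\zeta(2)}\prod_{p\mid M}\frac{1-p^{-1}}{1-p^{-2}}=\frac{3\rf}{\pi^2}.
\]
For $n=0$ a pole requires $\eta$ to be real. The residue is then half as large, since $2\sfr-1=4s-2$.
\end{proof}

\subsection{The local factors at \texorpdfstring{$s=\frac34$}{s=3/4}}
Fix an even character $\eta$ modulo $M$. Let $V_p(\eta)$ be the span of the functions $w_{j,\rho}(n)$, where $(j,\rho)$ runs over the admissible pairs at $p$ with $\chi^{(p)}\rho^2=\eta^{(p)}$. These functions are Fourier transforms of linearly independent summable functions on $\Q_p/\Z_p$. Hence they are $p$-adically continuous and linearly independent. By the Chinese remainder theorem, the $w_\af$ belonging to $\eta$ form a basis of
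\[
V(\eta)\coloneqq\bigotimes_{p\mid M}V_p(\eta),
\]
viewed as a space of functions on $\Z$. We extend $w_\af\mapsto\delta_\af$ to a linear form $\delta$ on $V(\eta)$.

\begin{prop}\label{prop:local}
Let $\eta=\chi_t$ with $t\mid N$ square-free, and let $p\mid M$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The sieves at $p$ form a basis of the span of the $w_{j,\rho}\in V_p(\eta)$ with $j<e_p$.
\item In case {\rm(A)} this span is $V_p(\eta)$. In cases {\rm(B)} and {\rm(C)}, adding the function $\beta_p(-4tn)$ gives a basis of $V_p(\eta)$.
\item If $\chi=\chi_t$, then $\delta\big(\prod_{p\mid M}(p-\frac1p)\beta_p(-4tn)\big)=t^{-\frac12}\prod_{p\mid M}(1-p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $e=e_p$, $b=\nu_p(t)$, $t=p^bt_p$ and $n'=n/p^{\nu_p(n)}$. By quadratic reciprocity,
\begin{equation}\label{eq:components}
\begin{aligned}
\eta^{(p)}&=\Big(\frac\cdot p\Big)^b,&\omega(p)&=\Big(\frac{(-1)^bt_p}p\Big)\qquad(p>2),\\
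\eta^{(2)}&=\chi_8^b\chi_{-4}^{(t_2-1)/2},\qquad&\omega(2)&=\chi_8(t_2).
\end{aligned}
\end{equation}

(i) For $j<e$, the function $w_{j,\rho}$ is a non-zero multiple of $a_{j,\rho}$.

\emph{Case} (A). The character $\ol\chi^{(p)}\eta^{(p)}$ is non-trivial, and it has a square root only if it is even. Then its square roots are the $\rho\sigma$ with $\sigma$ real. Since $\rho^2\ne1$, all $\rho\sigma$ and all $\chi^{(p)}\rho\sigma=\eta^{(p)}\ol\rho\sigma$ have conductor $p^a$, where $a\ge4$ if $p=2$. So the admissible pairs are the $(j,\rho\sigma)$ with $a\le j\le e-a$. By \eqref{eq:gauss}, $d\mapsto\gf(d/p^j)$ is a nowhere vanishing function on $\Z_p^\times/(\Z_p^\times)^2$. Therefore, for fixed $j$, the $a_{j,\rho\sigma}$ have the same span as the sums $\sum_d^*(\rho\sigma)(d)\e(nd/p^j)$. Such a sum vanishes unless $\nu_p(n)=j-a$, and is then a fixed non-zero multiple of $(\ol\rho\sigma)(n')$. Varying $\sigma$ and $j$ gives the span of the sieves.

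In the other two cases $\chi^{(p)}=\eta^{(p)}$ and $\rho^2=1$. The sieves are the indicator functions of the blocks of a partition of $\Z$. It suffices to show that each $a_{j,\rho}$ with $j<e$ is constant on the blocks, and that there are as many such pairs as blocks.

\emph{Case} (B). The pairs are $(0,1)$ and two pairs for each $1\le j\le e-1$. Up to non-zero factors, they give the constant $1$, the Ramanujan sums modulo $p^j$, and the functions $\big(\frac{n'}p\big)\mathbf 1_{\nu_p(n)=j-1}$. These $2e-1$ functions are constant on the $2e-1$ blocks.

\emph{Case} (C). Put $k_0\coloneqq e+b-2h$, which is $4$ or $3$ according as $\nu_2(tM)$ is even or odd. On $\Q_2$ define
\[
P\coloneqq\mathbf 1_{\{0,1\}+4\Z_2}-\mathbf 1_{\{2,3\}+4\Z_2},\qquad Q\coloneqq\mathbf 1_{1+8\Z_2}-\mathbf 1_{5+8\Z_2}.
\]
Let $2\le j<e$, and put $\sigma\coloneqq\chi^{(2)}\rho$ and $k\coloneqq j+b-2h$. By \eqref{eq:gauss} and \eqref{eq:mod8}, the function $\rho(d)\gf(d/2^j)$ is proportional to $1+\e(\rho(-1)d/4)$ if $\cond(\sigma\chi_8^k)\mid4$, and to $\e(\rho(-1)d/8)$ otherwise. Evaluating Ramanujan sums, we see that $a_{j,\rho}(n)$ is proportional to $P(-\rho(-1)2^{2-j}n)$ or $Q(-\rho(-1)2^{3-j}n)$, respectively. Since $\rho(-1)\equiv\sigma(-1)t_2\pmod4$, these are, up to sign,
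\[
P\big(\sigma(-1)2^{2-k}y\big)\qquad\text{and}\qquad Q\big(\sigma(-1)2^{3-k}y\big).
\]
Admissibility forces $\sigma=1$ for $j=e-1$, and $\sigma\in\{1,\chi_{-4}\}$ for $j=e-2$. So only the following functions can occur:
\[
\begin{array}{c|ccc}
&j=e-1&j=e-2&j\le e-3\\\hline
k_0=4&Q(y)&P(\pm y)&P(\pm2^ry),\ Q(\pm2^{r+1}y)\ \text{ with }r\ge1\\
k_0=3&P(y)&Q(\pm4y)&P(\pm2^ry),\ Q(\pm2^{r+1}y)\ \text{ with }r\ge2
\end{array}
\]
All of them are constant on the blocks. The pair $(0,1)$ gives a constant. The pair $(1,1)$ gives $(-1)^n$ and is admissible exactly if $e+b\ge4$. The odd $n$ are those with $\nu_2(y)=k_0-e$. If $e+b\ge4$, this number is at most $1$ for $k_0=4$ and at most $-1$ for $k_0=3$. Hence $(-1)^n$ is constant on the blocks too.

It remains to count. For $(e,b)=(2,0),(3,0),(3,1),(4,0),(4,1)$ there are $1,2,2,5,3$ pairs with $j<e$. For $e\ge5$, the values $j=0,1,2,e-2,e-1$ contribute $1,1,2,2,1$ pairs, and each $3\le j\le e-3$ contributes four. The total is $4e-13$. Since $y$ ranges over a dense subset of $2^{k_0-e}\Z_2$, the list in (C) gives the same numbers of blocks.

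(ii) A pair $(e,\rho)$ is admissible only for $\rho=\ol\chi^{(p)}$, and it belongs to $\eta$ only if $\chi^{(p)}=\eta^{(p)}$. This settles case (A). In cases (B) and (C), put $j_0\coloneqq1$ for $p>2$ and $j_0\coloneqq2+b$ for $p=2$. The pairs $(j,\eta^{(p)})$ with $j_0\le j\le e$ are admissible. By \eqref{eq:gauss}, \eqref{eq:mod8} and \eqref{eq:components}, there is a constant $\kappa_p\ne0$ with
\begin{equation}\label{eq:kappa}
\omega(p)^j\eta^{(p)}(d)\gf\Big(\frac d{p^j}\Big)=\kappa_p\,\gf\Big(\frac{t_pd}{p^{j+b}}\Big)\qquad(j\ge j_0,\ p\nmid d).
\end{equation}
Multiply by $\e(nd/p^j)$, sum over $d$ modulo $p^{j+b}$, and substitute $d\mapsto t_pd$ on the right. By \eqref{eq:count}, this gives $p^b\omega(p)^ja_{j,\eta^{(p)}}(n)=\kappa_p\lambda_{-4tn}(p^{j+b})$. Hence
\[
\sum_{j=j_0}^ew_{j,\eta^{(p)}}(n)=\kappa_p\sum_{k\ge j_0+b}\frac{\lambda_{-4tn}(p^k)}{p^k}.
\]
By \eqref{eq:count}, the terms $\lambda_{-4tn}(p^k)$ with $k<j_0+b$ are constant, except for $\lambda_{-4tn}(4)=(-1)^n$ when $p=2$ and $b=1$. So they lie in the span of the sieves. Modulo that span, \eqref{eq:beta} now yields
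\begin{equation}\label{eq:tail}
w_{e,\eta^{(p)}}(n)\equiv-\kappa_p\Big(1+\frac1p\Big)\beta_p(-4tn).
\end{equation}

(iii) By \eqref{eq:tail}, the value in question is $\prod_{p\mid M}(1-p)\kappa_p^{-1}$. In \eqref{eq:kappa}, take $j=e_p$ and let $d$ be an inverse of $M/p^{e_p}$ modulo $p^{e_p+1}$. In the product over $p\mid M$ the characters cancel, and we get $\gf(\frac1M)=\gf(\frac1{tM})\prod_p\kappa_p$. Thus $\prod_p\kappa_p=\sqrt t$ by \eqref{eq:gauss}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general} {\rm(i)--(iii)}]
We combine Proposition \ref{prop:euler} with the standard bound for Dirichlet $L$-functions by a power of the modulus. It shows that $(s-\frac34)\Ks_\af(n;s)$ is bounded by a polynomial in $|n|$, locally uniformly for $\re(s)>\frac12$. The Whittaker functions and their derivatives are $O((y^A+y^{-A})e^{-y/2})$ at the argument $y$. Hence \eqref{eq:Fexp} continues $(s-\frac34)\Fc_\af(\tau,s)$ holomorphically to this half-plane, with moderate growth locally uniformly in $s$. The transformation law and \eqref{eq:eigen} persist.

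By \eqref{eq:taylor} and Proposition \ref{prop:euler}, the residue of $\Fc_\af$ at $s=\frac34$ is
\[
\frac{3\rf}{2\pi}\sum_{m\in\Z}\ol{w_\af(-tm^2)}q^{tm^2}
\]
if $\eta=\chi_t$, and it is $0$ if $\eta$ is not real. By \eqref{eq:eigen}, $\Delta_{\frac12}\Gc_\af$ equals $-\frac12$ times this holomorphic function. This proves (i) and the last formula in (iii). Multiplying \eqref{eq:taylor} by the Laurent expansion of $\ol{\Ks_\af(-n;\ol s)}$ and taking constant terms gives (ii).

Finally, apply $\xi_{\frac12}$ to (ii) term by term, using \eqref{eq:xi}, $\xi_{\frac12}v^{\frac12}=\frac12$ and $\xi_{\frac12}\log v=v^{-\frac12}$. For $n\ge1$, the coefficient of $q^n$ is $-2\pi\sqrt n\,\Ks_\af(n;\frac34)=-12w_\af(n)H^\eta(n)$. The remaining terms are $-12$ times those displayed in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} {\rm(iv)}]
By Lemma \ref{lem:stokes} (i), each $\Hc_\af$ lies in $\Ec(M,\chi)$. For $f\in\Ec(M,\chi)$ put
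\[
\Psi_f(x)\coloneqq\lim_{v_x\to\infty}(c\tau+d)^2f(\tau)\theta_x(\tau).
\]
By Lemma \ref{lem:J}, this is a non-zero multiple of the value of $f$ at the cusp $-\frac dc$. So $f\mapsto\Psi_f$ is injective by Lemma \ref{lem:stokes} (ii). The product $f\theta_x$ has weight $2$ and character $\chi^*$ on $\Gamma_0(M^*)$. Hence $\Psi_f$ satisfies \eqref{eq:equivariant}. By Lemma \ref{lem:Phi}, it remains to show that $\Psi_{\Hc_\af}$ is a non-zero multiple of $\Phi_\af^*$.

Write $J_x=\kappa(x)(c\tau+d)^{-\frac12}$, and expand $(c\tau+d)^{\frac12}\Fc_\af$ at the cusp $-\frac dc$. For $\re(s)>1$, the terms of \eqref{eq:F} other than that of $\pm x$ contribute $o(|v_x^{s-1/4}|)$. By \eqref{eq:eigen}, the constant Fourier term is therefore
\[
\ol{\Phi_\af(x)}\kappa(x)v_x^{s-\frac14}+\phi_x(s)v_x^{\frac34-s}
\]
for some function $\phi_x$. This identity continues in $s$, and $\phi_x$ has at most a simple pole at $s=\frac34$. So the constant Fourier term of $\Gc_\af$ has the form $\ol{\Phi_\af(x)}\kappa(x)v_x^{1/2}+A+B\log v_x$. Thus $\xi_{\frac12}\Gc_\af$ has the value $\frac12\Phi_\af(x)\ol{\kappa(x)}$, and Lemma \ref{lem:J} gives
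\[
\Psi_{\Hc_\af}(x)=-\tfrac1{24}|\kappa(x)|^2\Phi_\af^*(x).
\]
Here $|\kappa(x)|^2$ is $\frac12$ for odd $c$ and $1$ for even $c$, so it is constant on the support of $\Phi_\af^*$. This proves the first assertion.

If $F$ is any form as in (i), then $\xi_{\frac12}F\in\Ec(M,\chi)$ by Lemma \ref{lem:stokes} (i). The kernel of $\xi_{\frac12}$ consists of the holomorphic forms, so the second assertion follows.
\end{proof}

\section{Proof of Theorems \ref{thm:hol} and \ref{thm:nonhol}}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:hol} and \ref{thm:nonhol}]
Extend $w_\af\mapsto\Hc_\af$ linearly. By Theorem \ref{thm:general} (iv), this gives an isomorphism
\begin{equation}\label{eq:iso}
\bigoplus_\eta V(\eta)\longrightarrow\Ec(M,\chi),\qquad w\longmapsto\Hc_w.
\end{equation}
The formulas for $\Hc_\af$ and $\xi_{\frac32}\Hc_\af$ in Theorem \ref{thm:general} (iii) hold for every $w\in V(\eta)$, with $\delta(w)$ in place of $\delta_\af$. If $\eta$ is not real, we keep the basis $w_\af$ of $V(\eta)$, and $\Hc_\af=\Hs_\af$ is holomorphic.

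Let $\eta=\chi_t$. By Proposition \ref{prop:local}, the functions
\[
w(n)=2\sqrt t\,\varphi(n)\prod_{p\mid\ell}\Big(p-\frac1p\Big)\beta_p(-4tn),
\]
indexed by the triples $(t,\ell,\varphi)$, form a basis of $V(\eta)$. By \eqref{eq:PWtwisted}, we have $w(n)H^\eta(n)=\varphi(n)H_{\ell,R}(4tn)$ for $n\ge1$. If $\ell\ne R$, then $\delta(w)=0$ by Proposition \ref{prop:local} (i). If $\ell=R$, then $-\delta(w)/24=H_{R,R}(0)$ by Proposition \ref{prop:local} (iii). Hence the holomorphic part of $\Hc_w$ is $\Hs_{t,\ell,\varphi}$.

Since $\beta_p$ vanishes on squares, $w(-tm^2)$ vanishes for all $m$ unless the triple is exceptional. So $\Hc_w=\Hs_{t,\ell,\varphi}$ is modular for a non-exceptional triple. For an exceptional triple we have $w=2\sqrt t\,\varphi$, which gives Theorem \ref{thm:nonhol} (i).

The theta series in Theorem \ref{thm:nonhol} (i) are linearly independent. Indeed, each has a non-zero coefficient of positive index, because $\varphi$ is periodic. Such an index $tm^2$ determines $t$, and it determines $\varphi$ because distinct sieves at a prime have disjoint supports. Therefore the kernel $E_{\frac32}(M,\chi)$ of $\xi_{\frac32}$ on $\Ec(M,\chi)$ is spanned by the remaining basis elements. This proves Theorem \ref{thm:hol} (ii) and the first claim of Theorem \ref{thm:nonhol} (ii). The second claim follows after subtracting the orthogonal projection onto the cusp forms.

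Finally, suppose that $\Hs_{t,1,\varphi}$ were modular for an exceptional triple. Then $f\coloneqq\Hc_w-\Hs_{t,1,\varphi}$ would be a harmonic Maass form of moderate growth. The bound $\Gamma(-\frac12,y)\le2y^{-\frac12}e^{-y}$ gives $f=O(v^{-\frac12}+v^{-1})$. So $f\to0$ as $v\to\infty$, and $v^{\frac32}f\to0$ as $v\to0$. Thus $f$ has value $0$ at every cusp. By Lemma \ref{lem:stokes} (ii) it is holomorphic, which contradicts $\xi_{\frac32}\Hc_w\ne0$. This completes the proof of Theorem \ref{thm:hol} (i).
\end{proof}

\section{The plus space and the proof of Corollary \ref{cor:plus}}\label{sec:plus}

In this section $\chi$ is trivial. From \eqref{eq:count} we obtain, for $j\ge1$,
\begin{equation}\label{eq:two}
\big(\lambda_{-4n}(4),\lambda_{-4n}(2^{j+2})\big)=\begin{cases}\big(1,2\lambda_{-n}(2^j)\big)&\text{if }n\equiv0,3\pmod4,\\(-1,0)&\text{if }n\equiv1,2\pmod4.\end{cases}
\end{equation}
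Let $\af(C)\in\Ac$ denote the family with $C_\af=C$ and all $\rho_p$ trivial. Then $\Fc_{\af(4N)}$ is the usual Eisenstein series at $i\infty$. Define
\begin{equation}\label{eq:Fplus}
\Fc^+\coloneqq\tfrac23\big(\Fc_{\af(4N)}+4^{-\sfr}\Fc_{\af(N)}\big)\ \text{ for odd }N,\qquad\Fc^+\coloneqq\tfrac23\Fc_{\af(4N)}\ \text{ for even }N.
\end{equation}
By \eqref{eq:two}, the Euler factor at $2$ of the zeta function of $\frac32\Fc^+$ vanishes for $n\equiv1,2\pmod4$. For the other $n$ it equals
\begin{equation}\label{eq:plusfactor}
2\cdot4^{-\sfr}\sum_{j\ge\nu_2(N)}\lambda_{-n}(2^j)2^{-j\sfr}.
\end{equation}
So $\Fc^+$ lies in the plus space. For odd $N$ and these $n$, the second summand in \eqref{eq:Fplus} doubles the terms with $\nu_2(c)=2$. Comparing with \cite[Proposition 2.5]{BM1}, we see that $\Fc^+$ is the series of Beckwith and Mono when $N$ is odd and square-free.

\begin{proof}[Proof of Corollary \ref{cor:plus}]
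The residues of the $\Fc_\af$ are holomorphic. Hence $\xi_{\frac12}\Gc^+=-8\Hc_w$ for some $w\in V(1)$ with $\delta(w)=1$. By \eqref{eq:plusfactor}, $w$ is supported on $n\equiv0,3\pmod4$, where
\[
w(n)=\frac12\prod_{p\mid M}\sum_{j\ge\nu_p(N)}\frac{\lambda_{-n}(p^j)}{p^j}.
\]
By \eqref{eq:Heta} and \eqref{eq:PWlambda}, we have $2w(n)H^1(n)=h_N(n)$ for $n\ge1$.

Let $\nu=\nu_p(m)$. By \eqref{eq:zagier}, the non-zero values $\lambda_{m^2}(p^j)$ with $j\ge1$ are $\lambda_{m^2}(p^{2k})=p^k-p^{k-1}$ for $1\le k\le\nu$ and, if $m\neq0$, $\lambda_{m^2}(p^{2\nu+1})=p^\nu$. So for $e\ge1$, the sum $\sum_{j\ge e}\lambda_{m^2}(p^j)p^{-j}$ telescopes to $p^{-\lceil e/2\rceil}$ if $\lfloor e/2\rfloor\le\nu$, and it vanishes otherwise. For $e=0$ it equals $1+\frac1p$. Hence $2\rf\,w(-m^2)$ is $N_1/\iota$ if $N_1\mid m$, and $0$ otherwise. Theorem \ref{thm:general} (iii) now gives both formulas. The last claim follows by subtracting $\frac{N_1^2}\iota\Hc(N_1^2\tau)$, which has weight $\frac32$ on $\Gamma_0(4N_1^2)$.
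\end{proof}

Let $V_2^+(\eta)\subseteq V_2(\eta)$ consist of the functions vanishing at all $n\equiv1,2\pmod4$.

\begin{prop}\label{prop:plus}
Let $N\in\N$. Under \eqref{eq:iso}, the plus subspace of $\Ec(M,1)$ corresponds to
\[
\bigoplus_\eta V_2^+(\eta)\otimes\bigotimes_{2<p\mid M}V_p(\eta).
\]
\end{prop}

\begin{proof}
The displayed space maps into the plus space by Theorem \ref{thm:general} (iii). Conversely, let $w_\eta\in V(\eta)$ satisfy $\sum_\eta w_\eta(n)H^\eta(n)=0$ for all positive $n\equiv1,2\pmod4$. Fix such an $n$. For $p\nmid Mn$, the definition of $a_{j,\rho}$ and \eqref{eq:zagier} give
\[
w_\eta(p^2n)=\ol\eta(p)w_\eta(n),\qquad H^\eta(p^2n)=(p+O(1))H^\eta(n).
\]
Let $p\to\infty$ in a class $r\in(\Z/M\Z)^\times$. We get $\sum_\eta\ol\eta(r)w_\eta(n)H^\eta(n)=0$ for every $r$, so each $w_\eta(n)H^\eta(n)$ vanishes. Moreover $H^\eta(n)\ne0$. Indeed, the $L$-value in \eqref{eq:zagier} is non-zero, and the factor of the finite sum at a prime $p\nmid M$ differs from $1$ by less than $\frac2{p-1}\le1$. Thus $w_\eta(n)=0$, and the claim follows by continuity.
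\end{proof}

The spaces $V_2^+(\eta)$ can be read off from \eqref{eq:two}. Let $N$ be odd. Then only trivial $\eta^{(2)}$ occurs, and $V_2^+(\eta)$ is spanned by $w_{2,1}+\frac14\omega(2)^2$. Let $N$ be even. Since $\chi$ is trivial, the proof of Proposition \ref{prop:local} (i) applies at $p=2$ to every $\eta$. It gives the sieves (A) with $\rho^2=\eta^{(2)}$ if $\eta^{(2)}\ne1$, and the sieves (C) for $t=1$ if $\eta^{(2)}=1$. A basis of $V_2^+(\eta)$ consists of the sieves supported on $n\equiv0,3\pmod4$, together with $w_{e_2,1}$ if $\eta^{(2)}=1$.

\section{Further questions}
\begin{enumerate}
\item For an odd prime $N$, the coefficients of $\Gc^+$ are regularized quadratic traces \cite{BM2}. Is there such an interpretation of $\cf_\af(n)$ when $\eta$ is not real?
\item Which class number relations arise from the forms of Theorem \ref{thm:nonhol} by multiplication with theta series and holomorphic projection?
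\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BM1} O. Beckwith and A. Mono, \emph{A modular framework for generalized Hurwitz class numbers I}, arXiv:2403.17829.
\bibitem{BM2} O. Beckwith and A. Mono, \emph{A modular framework for generalized Hurwitz class numbers II}, arXiv:2411.07962.
\bibitem{BSS} A. Bhand, K. D. Shankhadhar and R. K. Singh, \emph{Maass lifts of half-integral weight Eisenstein series and theta powers}, arXiv:2011.07796.
\bibitem{BGKMY} K. Bringmann, J.-W. Guo, B. Kane, M. Mertens and Y. Yang, \emph{Hurwitz class number relations and mock modular forms}, arXiv:2608.14371.
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.
\bibitem{Co} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.
\bibitem{DIT} W. Duke, \"O. Imamo\={g}lu and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.
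\bibitem{Le} N. T. Le, \emph{Relations between higher level Hurwitz class numbers}, arXiv:2604.21157.
\bibitem{LWZ} Y. Luo, T. Wang and H. Zhou, \emph{Ternary quadratic genera and generalized Hurwitz class numbers via quaternion orders}, arXiv:2611.12528.
\bibitem{LZ} Y. Luo and H. Zhou, \emph{The classification and representations of positive definite ternary quadratic forms of level $4N$}, arXiv:2402.17443.
\bibitem{Mat} T. Matsusaka, \emph{Traces of CM values and cycle integrals of polyharmonic Maass forms}, arXiv:1805.02064.
\bibitem{Mo} A. Mono, \emph{A modular framework for generalized Hurwitz class numbers III}, arXiv:2504.17640.
\bibitem{Pei} T.-Y. Pei, \emph{Eisenstein series of weight $3/2$. II}, Trans. Amer. Math. Soc. \textbf{283} (1984), 589--603.
\bibitem{PW} D. Pei and X. Wang, \emph{A generalization of Cohen--Eisenstein series and Shimura liftings and some congruences between cusp forms and Eisenstein series}, Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 99--130.
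\bibitem{Sh} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. (3) \textbf{31} (1975), 79--98.
\bibitem{Wa} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. (9) \textbf{60} (1981), 375--484.
\bibitem{Yo} M. P. Young, \emph{Explicit calculations with Eisenstein series}, arXiv:1710.03624.
\bibitem{Z75} D. Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 883--886.
\bibitem{Z77} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.
\end{thebibliography}

\end{document}
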